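\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,stmaryrd,enumitem,hyperref}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZS}{Zappa--Sz\'ep}
\newcommand{\fp}{\mathbin{{}_{s}\!\times_{r}}}
\newcommand{\germ}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ph}{ph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[C*-blends and \ZS\ twists]{C*-blends and \ZS\ twists: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duwenig and Li showed that a \ZS\ product of twists over \'etale groupoids
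yields a C*-blend, and that, conversely, a C*-blend whose factors meet in a
common Cartan subalgebra has a \ZS\ product as its Weyl twist. We give short
proofs of both statements in their original generality. The first follows from
an exact factorisation of compactly supported functions. The second follows
from an algebraic identity for normalizers and the fact that products of open
sets are open.
\end{abstract}

\maketitle

\section{Introduction}

Two subgroups $G,H$ of a group $K$ exhibit it as a \emph{\ZS\ product} when
\begin{center}
(1) $K=GH$ \qquad and \qquad (2) $G\cap H$ is trivial.
\end{center}
The whole group law can then be read off from the two subgroups and the rule
that rewrites a product $hg$ in the form $g'h'$. For groupoids, such products
were treated algebraically in \cite{AA} and topologically in \cite{BPRRW}. The
latter paper also identified the C*-algebraic counterpart of (1) as Exel's
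notion of a \emph{C*-blend} \cite{Exel}.

Duwenig and Li \cite{DL} extended the construction to twists and proved that the
resulting twisted groupoid C*-algebras are again blends
\cite[Theorem 6.6]{DL}. Their paper culminates in a converse
\cite[Theorem 6.14]{DL}. If C*-subalgebras $A_1,A_2\subseteq A$ satisfy
\begin{center}
(a) $A_1A_2$ has dense span in $A$ \quad and \quad
(b) $A_1\cap A_2$ is Cartan in $A_1$, $A_2$ and $A$,
\end{center}
then the Weyl twist $\Sigma$ of $A$ is the \ZS\ product of the Weyl twists
$\Sigma_1,\Sigma_2$ of $A_1,A_2$. Our aim is a simpler proof of this theorem and
of its companion. We use the definitions of \cite{DL} but none of its results.
Statement numbers and comparisons refer to the arXiv version of that paper.

We now describe the contents and the savings. Section~\ref{sec:ext} constructs
the external product. This is the construction of \cite{DL} with a condensed
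verification, included to keep the paper self-contained.

In Section~\ref{sec:int} we work with \emph{open} subgroupoids, where \cite{DL}
works with closed ones. The two multiplication maps are then open bijections,
and the factorisation rule is one of them followed by the inverse of the other.
(Openness of multiplication is used in a similar way for untwisted groupoids in
\cite[Section 3]{BPRRW}.) Closedness of $\Sigma_1$, which in \cite{DL} takes a
long argument with nets of normalizers and cut-off functions, is read off from
\[
 \Sigma\setminus\Sigma_1=\Sigma_1\,(\Sigma_2\setminus\Sigma_1).
\]

Section~\ref{sec:cartan} contains the two theorems. For the blend
(Theorem~\ref{thm:blend}), the proofs in \cite{BPRRW,DL} use Stone--Weierstrass
and compare norms on bisections, and \cite{DL} must also average over the
circle. We replace these steps by the equation $b=a(a^*b)$, a manipulation
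familiar from the calculus of sections over bisections (cf.\ \cite{BE}). For the
converse (Theorem~\ref{thm:main}), one must represent each element of $\Sigma$
by a product of two normalizers. Duwenig and Li import this from
\cite[Proposition 4.1]{DGNRW} and its corrigendum \cite{BG}. Like \cite{BG} and
\cite[Theorem 3.3]{BEFPR}, we select the representative with the conditional
expectation. That such a selection works is known; see \cite[Lemma 8.7]{Pitts1}
and \cite[Section 4]{Pitts2}. We prove it from the definitions by an explicit
identity (Lemma~\ref{lem:germ}). As a result, the proof of
Theorem~\ref{thm:main} needs only the construction of the Weyl twist. It uses
neither Renault's reconstruction theorem nor the description of intermediate
subalgebras in \cite{BEFPR}.

\section{Preliminaries}

\subsection{Groupoids and twists}
All groupoids are locally compact Hausdorff, so the unit space $\cU$ is closed.
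No countability assumptions are made. We write
$X\fp Y=\{(x,y)\in X\times Y:s(x)=r(y)\}$.

A \emph{twist} over $\cG$ is a sequence of groupoid homomorphisms
\[
 \T\times\cU\xrightarrow{\ \jmath\ }\Sigma\xrightarrow{\ \pi\ }\cG
\]
in which $\pi$ is a continuous open surjection identifying the unit spaces,
$\jmath$ is a homeomorphism onto $\pi^{-1}(\cU)$ with $\jmath(1,u)=u$, and
$z\cdot e:=\jmath(z,r(e))e=e\jmath(z,s(e))$. This action of $\T$ is free, its
orbits are the fibres of $\pi$, and $\pi$ has continuous local sections
\cite[Section 2]{CDGHV}. We put
\[
 Z:=\jmath(\T\times\cU)=\pi^{-1}(\cU),
\]
a closed subset of $\Sigma$. The next fact is standard.

\begin{lemma}\label{lem:open}
If $\cG$ is \'etale, then multiplication $\Sigma\fp\Sigma\to\Sigma$ is an open
map.
\end{lemma}

\begin{proof}
The source map of $\Sigma$ is open, because $\pi$ and the source map of $\cG$
are. The map $(e,f)\mapsto(ef,f)$ is a homeomorphism of $\Sigma\fp\Sigma$ onto
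$R=\{(k,f):s(k)=s(f)\}$. For open $V,W\subseteq\Sigma$, the first projection
sends $R\cap(V\times W)$ to the open set $V\cap s^{-1}(s(W))$.
\end{proof}

\subsection{\ZS\ products of groupoids}
Groupoids $\cG_1,\cG_2$ with unit space $\cU$ are \emph{matched} by a continuous
left action $g\triangleright x$ of $\cG_2$ on the space $\cG_1$ and a continuous
right action $g\triangleleft x$ of $\cG_1$ on the space $\cG_2$, both defined on
$\cG_2\fp\cG_1$, if $s(g\triangleright x)=r(g\triangleleft x)$ and
\[
 g\triangleright(xy)=(g\triangleright x)\bigl((g\triangleleft x)\triangleright y\bigr),
 \qquad
 (hg)\triangleleft x=\bigl(h\triangleleft(g\triangleright x)\bigr)(g\triangleleft x).
\]
Their product $\cG_1\bowtie\cG_2$ is the space $\cG_1\fp\cG_2$ with
$(y,g)(x,h)=(y(g\triangleright x),(g\triangleleft x)h)$. It contains $\cG_1$ and
$\cG_2$ as the subgroupoids $\cG_1\fp\cU$ and $\cU\fp\cG_2$, and $(x,g)=xg$. If
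both factors are \'etale, then these subgroupoids are open, and the product is
\'etale \cite[Section 3]{BPRRW}.

\section{The external \ZS\ product}\label{sec:ext}

Fix twists $(\Sigma_j,\jmath_j,\pi_j)$ over groupoids $\cG_j$, $j=1,2$, with the
same unit space $\cU$. The letter $e$ is reserved for $\Sigma_1$ and $f$ for
$\Sigma_2$. Let $\Sigma_1*_\T\Sigma_2$ be the orbit space of
$\Sigma_1\fp\Sigma_2$ under $(e,f)\mapsto(z\cdot e,\bar z\cdot f)$, and write
$e*f$ for the orbit of $(e,f)$. The orbit map $q$ is open, and the orbit space
is locally compact Hausdorff because $\T$ is compact. Put
\[
 z\cdot(e*f)=(z\cdot e)*f,\qquad
 \tilde e\bullet(e*f)=\tilde ee*f,\qquad
 (e*f)\bullet\tilde f=e*f\tilde f.
\]
The space $\Sigma_2*_\T\Sigma_1$ is defined symmetrically.

\begin{definition}[{\cite[Definition 3.5]{DL}; cf.\ \cite{MS}}]
A \emph{factorisation rule} is a homeomorphism
$\Phi\colon\Sigma_2*_\T\Sigma_1\to\Sigma_1*_\T\Sigma_2$ such that, whenever
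$\Phi(f*e)=e'*f'$,
\begin{enumerate}[label=(MT\arabic*),start=0,leftmargin=2cm]
\item $\Phi(z\cdot(f*e))=z\cdot(e'*f')$ for $z\in\T$;
\item $r(e')=r(f)$ and $s(f')=s(e)$;
\item $\Phi(r(e)*e)=e*s(e)$ and $\Phi(f*s(f))=r(f)*f$;
\item $\Phi(f*e\tilde e)=e'\bullet\Phi(f'*\tilde e)$ if $r(\tilde e)=s(e)$;
\item $\Phi(\tilde ff*e)=\Phi(\tilde f*e')\bullet f'$ if $s(\tilde f)=r(f)$.
\end{enumerate}
\end{definition}

\begin{proposition}[{cf.\ \cite[Theorem 3.17]{DL}}]\label{prop:ext}
A factorisation rule $\Phi$ descends to a map
$(g,x)\mapsto(g\triangleright x,g\triangleleft x)$ that matches $\cG_1$ and
$\cG_2$. With $r(e*f)=r(e)$, $s(e*f)=s(f)$ and
\begin{equation}\label{eq:prod}
 (e_1*f_1)(e_2*f_2)=e_1\bullet\Phi(f_1*e_2)\bullet f_2,
\end{equation}
the space $\Sigma_1*_\T\Sigma_2$ becomes a twist $\Sigma_1\bowtie_\Phi\Sigma_2$
over $\cG_1\bowtie\cG_2$, where $\Pi(e*f)=(\pi_1(e),\pi_2(f))$ and
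$\jmath(z,u)=z\cdot(u*u)$. Its restriction to $\cG_j$ is canonically isomorphic
to $\Sigma_j$.
\end{proposition}

One says that $\Phi$ \emph{covers} this product $\cG_1\bowtie\cG_2$.

\begin{proof}
The map $\Pi\circ q$ is the restriction of $\pi_1\times\pi_2$ to the full
preimage of $\cG_1\fp\cG_2$. Hence $\Pi$ is a continuous open surjection, and
its fibres are the $\T$-orbits. The same holds with the indices exchanged. By
(MT0), $\Phi$ therefore descends to a continuous map
$\cG_2\fp\cG_1\to\cG_1\fp\cG_2$. Projecting (MT1)--(MT4) and comparing
coordinates gives the axioms of a matched pair.

By (MT0) and (MT1), the product \eqref{eq:prod} is well defined, has the correct
range and source, and is $\T$-equivariant in each variable. It is continuous
since $q\times q$ is open, and $\Pi$ preserves it. For composable
$\xi_k=e_k*f_k$, write $\Phi(f_1*e_2)=e*f$ and $\Phi(f_2*e_3)=e'*f'$. Then (MT4)
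and (MT3), respectively, give
\[
 (\xi_1\xi_2)\xi_3=e_1e\bullet\Phi(f*e')\bullet f'f_3=\xi_1(\xi_2\xi_3).
\]
Put $\iota_1(e)=e*s(e)$ and $\iota_2(f)=r(f)*f$. By (MT2),
$\iota_1(e)\xi=e\bullet\xi$ and $\xi\iota_2(f)=\xi\bullet f$. So the elements
$u*u$ are identities and the $\iota_j$ are multiplicative. Consequently
$e*f=\iota_1(e)\iota_2(f)$ has the inverse
$\iota_2(f^{-1})\iota_1(e^{-1})$, which depends continuously on $e*f$.

Finally, $\iota_1$ is a homeomorphism onto $\Pi^{-1}(\cG_1)$, with inverse
$e*\jmath_2(z,s(e))\mapsto z\cdot e$, and likewise for $\iota_2$. Thus
$\jmath=\iota_1\circ\jmath_1$ is a homomorphism and a homeomorphism onto
$\Pi^{-1}(\cU)$. It is central by equivariance of the product.
\end{proof}

\section{The internal \ZS\ product}\label{sec:int}

\begin{definition}[{\cite[Definition 4.1]{DL}}]
Closed subgroupoids $\Sigma_1,\Sigma_2$ of a twist $\Sigma$ form an
\emph{internal \ZS\ structure} if
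\begin{center}
(I1) $\Sigma=\Sigma_1\Sigma_2$ \qquad and \qquad (I2) $\Sigma_1\cap\Sigma_2=Z$.
\end{center}
\end{definition}

For open subgroupoids, these two algebraic conditions imply everything else
that we need.

\begin{proposition}\label{prop:int}
Let $\Sigma$ be a twist over an \'etale groupoid $\cG$, and let
$\Sigma_1,\Sigma_2$ be open subgroupoids satisfying \textup{(I1)} and
\textup{(I2)}. Then $(\Sigma_1,\Sigma_2)$ is an internal \ZS\ structure, and
\[
 \mu\colon\Sigma_1*_\T\Sigma_2\to\Sigma,\ \ e*f\mapsto ef,
 \qquad
 \nu\colon\Sigma_2*_\T\Sigma_1\to\Sigma,\ \ f*e\mapsto fe
\]
are homeomorphisms. Moreover, $\Phi=\mu^{-1}\circ\nu$ is the unique
factorisation rule for which $\mu\colon\Sigma_1\bowtie_\Phi\Sigma_2\to\Sigma$ is
an isomorphism of twists. In particular,
$\cG\cong\pi(\Sigma_1)\bowtie\pi(\Sigma_2)$.
\end{proposition}

\begin{proof}
Since $\Sigma_j$ contains $Z$, it is $\T$-invariant. It is therefore the
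restriction of $\Sigma$ to the open subgroupoid $\pi(\Sigma_j)$, and hence a
twist.

If $ef=e'f'$, then $e^{-1}e'=ff'^{-1}\in Z$, which says that $e*f=e'*f'$. With
(I1), this makes $\mu$ a continuous bijection, and it is open by
Lemma~\ref{lem:open}. By (I2), $ef$ lies in $\Sigma_1$ exactly when $f\in Z$. So
\[
 \Sigma\setminus\Sigma_1=\Sigma_1\,(\Sigma_2\setminus Z)
\]
is a product of open sets, and $\Sigma_1$ is closed. Taking inverses in (I1)
gives $\Sigma=\Sigma_2\Sigma_1$, so the same reasoning applies to $\nu$ and
$\Sigma_2$.

Now $\Phi(f*e)=e'*f'$ means $fe=e'f'$, which gives (MT0) and (MT1). The
injection $\mu$ turns $\bullet$ into multiplication, so it turns (MT2)--(MT4)
into the true equations
\[
 r(e)e=es(e),\quad fs(f)=r(f)f,\quad
 f(e\tilde e)=e'(f'\tilde e),\quad (\tilde ff)e=(\tilde fe')f'.
\]
Thus $\Phi$ is a factorisation rule. For any factorisation rule $\Phi'$, the map
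$\mu$ sends the product \eqref{eq:prod} to $e_1\,\mu(\Phi'(f_1*e_2))\,f_2$.
Comparing with $e_1f_1e_2f_2$, we see that $\mu$ is multiplicative if and only
if $\mu\circ\Phi'=\nu$. Lastly, $\mu$ is $\T$-equivariant and fixes $\cU$, so it
respects $\jmath$ and descends to an isomorphism of the quotients by $\T$.
\end{proof}

\begin{remark}
One cannot replace ``open'' by ``closed'' here. Take the trivial twist over the
group bundle $\cG=(\mathbb N\cup\{\infty\})\times\mathbb Z^2$. Let $\cG_1,\cG_2$
have fibres $\mathbb Z(n,1)$, $\mathbb Z(n+1,1)$ over $n$ and $\mathbb Z(1,0)$,
$\mathbb Z(0,1)$ over $\infty$. Their preimages satisfy (I1) and (I2). They are
closed, since each nonzero vector lies in only finitely many of these fibres.
But $((\infty,(1,0)),(\infty,0))$ is isolated in $\cG_1\fp\cG_2$ and its product
is not isolated in $\cG$, so $\mu$ is not open. Hence the topological assertions
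of Lemma 4.2(I8) and Theorem 4.3(2) in the arXiv version of \cite{DL} need a
further hypothesis. This does not affect the application to Weyl twists, where
the subgroupoids are open.
\end{remark}

\section{C*-blends and Cartan pairs}\label{sec:cartan}

\subsection{Twisted groupoid C*-algebras}
Let $\Sigma$ be a twist over an \'etale groupoid $\cG$. As in \cite{Ren},
$C_c(\cG;\Sigma)$ consists of the $a\in C_c(\Sigma)$ with
$a(z\cdot k)=\bar za(k)$. (For the convention of \cite{DL}, replace $\bar z$ by
$z$ here and in the proof of Theorem~\ref{thm:blend}.) The operations are
\[
 (ab)(k)=\sum_{\pi(l)\in r(k)\cG}a(l)\,b(l^{-1}k),\qquad
 a^*(k)=\overline{a(k^{-1})}.
\]
We view supports as compact subsets of $\cG$, so that
$\supp(ab)\subseteq\supp(a)\supp(b)$. The regular representation at $u\in\cU$
acts by convolution on the equivariant functions on $\Sigma u$ that are square
summable over $\cG u$. Completing with respect to the regular representations
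gives $C_r^*(\cG;\Sigma)$, and completing with respect to all
$*$-representations gives $C^*(\cG;\Sigma)$.

\subsection{C*-blends}
Two $*$-homomorphisms $\theta_j\colon A_j\to\mathcal M(A)$ make $A$ a
\emph{C*-blend} of $A_1$ and $A_2$ if the products
$\theta_1(a_1)\theta_2(a_2)$ span a dense subspace of $A$ \cite{Exel}. Following
\cite{DL}, the blend is \emph{austere} if both maps are injective and take
values in $A$.

\begin{theorem}[{\cite[Theorem 6.6]{DL}}]\label{thm:blend}
Let $\Phi$ be a factorisation rule for twists $\Sigma_1,\Sigma_2$ over \'etale
groupoids $\cG_1,\cG_2$, covering $\cG=\cG_1\bowtie\cG_2$, and let
$\Sigma=\Sigma_1\bowtie_\Phi\Sigma_2$. Extension by zero induces injective
$*$-homomorphisms $C_r^*(\cG_j;\Sigma_j)\to C_r^*(\cG;\Sigma)$ and
$*$-homomorphisms $C^*(\cG_j;\Sigma_j)\to C^*(\cG;\Sigma)$, and
\begin{equation}\label{eq:span}
 C_c(\cG;\Sigma)=\operatorname{span}\,C_c(\cG_1;\Sigma_1)\,C_c(\cG_2;\Sigma_2).
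\end{equation}
Hence the full algebras form a C*-blend, and the reduced algebras form an
austere C*-blend.
\end{theorem}

\begin{proof}
As $\Sigma_j$ is the restriction of $\Sigma$ to an open subgroupoid,
$C_c(\cG_j;\Sigma_j)$ is a $*$-subalgebra of $C_c(\cG;\Sigma)$. Restricting
$*$-representations yields the map of full algebras. For the reduced norm we
recall the usual argument (cf.\ \cite[Lemma 2.7]{BFPR}). On
$C_c(\cG_j;\Sigma_j)$, the regular representation of $\cG$ at $u$ splits as a
direct sum over the cosets $\cG_j\gamma\subseteq\cG u$. Right translation by a
lift of $\gamma$ identifies the corresponding summand with the regular
representation of $\cG_j$ at $r(\gamma)$. All of these occur as $u$ varies (take
$\gamma=u$), so the two reduced norms agree.

To prove \eqref{eq:span}, let $b\in C_c(\cG;\Sigma)$. The sets
$B\cG_2=B\fp\cG_2$, where $B\subseteq\cG_1$ is an open bisection with a
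continuous section $t\colon B\to\Sigma_1$, form an open cover of $\cG$. By a
partition of unity we may assume that $\supp(b)\subseteq B\cG_2$ for one such
$B$. The first coordinates of the points of $\supp(b)$ form a compact set
$K\subseteq B$. Choose $h\in C_c(B)$ equal to $1$ on $K$, and define
$a\in C_c(\cG_1;\Sigma_1)$ by $a(z\cdot t(x))=\bar zh(x)$ over $B$ and by zero
elsewhere. Then $aa^*$ is supported in $\cU$ and equals $1$ on
$r(K)=r(\supp(b))$. Therefore
\[
 b=a(a^*b),\qquad\text{where}\quad
 \supp(a^*b)\subseteq B^{-1}B\cG_2\subseteq\cG_2.\qedhere
\]
\end{proof}

\subsection{Cartan subalgebras and Weyl twists}
A \emph{Cartan subalgebra} of $A$ is a maximal abelian C*-subalgebra
$D=C_0(\cU)$ with a faithful conditional expectation $P\colon A\to D$, such that
the set of normalizers
\[
 N=\{n\in A: nDn^*\cup n^*Dn\subseteq D\}
\]
generates $A$. Since $N$ is closed under products and adjoints, it has dense
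span. The algebra $D$ contains an approximate unit for $A$. This is part of the
definition in \cite{Ren} and is automatic by \cite[Theorem 2.6]{Pitts3}. In
particular, $n^*n,nn^*\in D$ for $n\in N$.

We recall the construction of Kumjian and Renault \cite{Kum,Ren}, in the form
used in \cite{DL}. For $n\in N$, put $\dom(n)=\{x\in\cU:n^*n(x)>0\}$. A
homeomorphism $\alpha_n\colon\dom(n)\to\dom(n^*)$ is determined by
\begin{equation}\label{eq:alpha}
 (n^*dn)(x)=d(\alpha_n(x))\,(n^*n)(x)\qquad(d\in D).
\end{equation}
The \emph{Weyl twist} $\Sigma$ consists of the classes $\germ{n,x}$ of pairs
with $n\in N$ and $x\in\dom(n)$, where
\begin{equation}\label{eq:rel}
 \germ{n,x}=\germ{m,y}\iff
 \begin{array}{l}
 x=y\text{ and }nd=md'\text{ for some }d,d'\in D\\
 \text{with }d(x)>0\text{ and }d'(x)>0.
 \end{array}
\end{equation}
Its operations are $\germ{m,\alpha_n(x)}\germ{n,x}=\germ{mn,x}$ and
$z\cdot\germ{n,x}=\germ{zn,x}$. A base for its topology is given by the images
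of open sets under the charts
\[
 \phi_n\colon\T\times\dom(n)\to\Sigma,\qquad (z,x)\mapsto\germ{zn,x}.
\]
From \cite{Ren} (and \cite{Raad} in the nonseparable case) we take the fact that
these formulas define a twist over the \'etale \emph{Weyl groupoid}
$\cG=\Sigma/\T$, with unit space $\cU$ and
$Z=\{\germ{d,x}:d\in D,\ d(x)\ne0\}$.

We record three routine consequences of the definitions. First, if
$x\in\dom(mn)$, then $x\in\dom(n)$ because $n^*m^*mn\le\|m\|^2n^*n$, and
$\alpha_n(x)\in\dom(m)$ by \eqref{eq:alpha}. So $\germ{mn,x}$ always splits as
$\germ{m,\alpha_n(x)}\germ{n,x}$. Second, writing $\ph\lambda=\lambda/|\lambda|$,
we have
\begin{equation}\label{eq:phase}
 \germ{nd,x}=\ph(d(x))\cdot\germ{n,x}
 \qquad(d\in D,\ x\in\dom(n),\ d(x)\neq0),
\end{equation}
as witnessed in \eqref{eq:rel} by $d^*d$ and $\overline{\ph(d(x))}\,dd^*d$.
Third, the charts, which are open by definition, are continuous. Indeed, suppose
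$\phi_n(z,x)=\phi_m(w,x)$, say $znd=wmd'$ with $d(x),d'(x)>0$. For $y$ near $x$,
\eqref{eq:phase} gives
\[
 \phi_n(\zeta,y)=\phi_m\bigl(\zeta\bar zw\ph(d'(y)/d(y)),\,y\bigr),
\]
and the argument of $\phi_m$ tends to $(w,x)$ as $(\zeta,y)\to(z,x)$.

We can now state the main theorem.

\begin{theorem}[{\cite[Theorem 6.14]{DL}}]\label{thm:main}
Let $A_1,A_2$ be C*-subalgebras of $A$ such that $A_1A_2$ has dense span in $A$
and $D=A_1\cap A_2$ is Cartan in each of $A_1,A_2,A$. Let $\Sigma_j\to\cG_j$ and
$\Sigma\to\cG$ be the Weyl twists of $(A_j,D)$ and $(A,D)$, and put
$N_j=N\cap A_j$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The inclusions $N_j\subseteq N$ identify $\Sigma_1,\Sigma_2$ with clopen
subgroupoids of $\Sigma$ that form an internal \ZS\ structure.
\item There is exactly one factorisation rule $\Phi$ for which $e*f\mapsto ef$
is an isomorphism of twists $\Sigma_1\bowtie_\Phi\Sigma_2\to\Sigma$. In
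particular, $\cG\cong\cG_1\bowtie\cG_2$.
\item Given $m_j\in N_j$ and $x\in\dom(m_2m_1)$, there are $n_j\in N_j$ and
$g\in D$ with $g(x)>0$ and $m_2m_1g=n_1n_2$. For every such choice,
\[
 \Phi\bigl(\germ{m_2,\alpha_{m_1}(x)}*\germ{m_1,x}\bigr)
 =\germ{n_1,\alpha_{n_2}(x)}*\germ{n_2,x}.
\]
\end{enumerate}
\end{theorem}

The proof requires one computation, which is valid for any Cartan pair $(A,D)$.

\begin{lemma}\label{lem:germ}
Let $m,n\in N$ and $x\in\dom(n)$. If $P(n^*m)(x)>0$, then $x\in\dom(m)$ and
$\germ{m,x}=\germ{n,x}$.
\end{lemma}

\begin{proof}
Put $k=n^*m\in N$, $p=k^*k\in D$ and $c=P(k)\in D$. The Schwarz inequality gives
$c^*c\le P(k^*k)=p\le\|n\|^2m^*m$. So $c$, $p$ and $m^*m$ are all strictly
positive at $x$.

Let $d\in D$. Since $d$ commutes with $kk^*$, we have $dkp=k(k^*dk)$. Applying
the $D$-bimodule map $P$ gives $dcp=c(k^*dk)$. Together these yield
\[
 d(kpc)=k(k^*dk)c=(kpc)d.
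\]
As $D$ is maximal abelian, $kpc\in D$, and so $kpc=P(kpc)=pc^2$. Next,
\[
 mp=(mm^*)(nn^*)m=(nn^*)(mm^*)m=nk\,(m^*m).
\]
Multiplying on the right by $pc$, we obtain
\[
 m\,(p^2c)=n\,(pc^2\,m^*m).
\]
Both bracketed factors lie in $D$ and are strictly positive at $x$, as
\eqref{eq:rel} requires.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the hypotheses of Proposition~\ref{prop:int}.

\emph{Openness.} Formulas \eqref{eq:alpha} and \eqref{eq:rel} involve only $D$
and the normalizers concerned, not the ambient algebra. So $N_j\subseteq N$
induces an injective $\T$-equivariant homomorphism $\Sigma_j\to\Sigma$. For
$n\in N_j$, its composition with the chart $\phi_n$ of $\Sigma_j$ is the chart
$\phi_n$ of $\Sigma$. All charts are continuous and open, and those of
$\Sigma_j$ cover it. Hence $\Sigma_j\to\Sigma$ is continuous and open, and we
regard $\Sigma_j$ as an open subgroupoid of $\Sigma$.

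\emph{Condition} (I1). Let $\germ{n,x}\in\Sigma$. The bounded functional
$a\mapsto P(n^*a)(x)$ is nonzero, as its value at $n$ is $n^*n(x)$. Since $N_j$
has dense span in $A_j$, the set $N_1N_2$ has dense span in $A$. So
$P(n^*n_1n_2)(x)\neq0$ for some $n_j\in N_j$, and we may rescale $n_1$ to make
this number positive. By Lemma~\ref{lem:germ},
\[
 \germ{n,x}=\germ{n_1n_2,x}=\germ{n_1,\alpha_{n_2}(x)}\germ{n_2,x}
 \in\Sigma_1\Sigma_2.
\]

\emph{Condition} (I2). We have $Z\subseteq\Sigma_1\cap\Sigma_2$ because
$D\subseteq N_1\cap N_2$. Conversely, let $\germ{n_1,x}=\germ{n_2,x}$ with
$n_j\in N_j$, and take $d,d'$ as in \eqref{eq:rel}. Then $n_1d=n_2d'$ lies in
$A_1\cap A_2=D$, so $\germ{n_1,x}=\germ{n_1d,x}\in Z$.

Proposition~\ref{prop:int} now gives (1) and (2), with $\Phi=\mu^{-1}\circ\nu$.
For (3), use (I1) to write $\germ{m_2m_1,x}=\germ{n_1n_2',x}$ with $n_1\in N_1$
and $n_2'\in N_2$. By \eqref{eq:rel}, $m_2m_1g=n_1n_2'g'$ for some $g,g'\in D$
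that are strictly positive at $x$, and we take $n_2=n_2'g'$. Conversely, any
choice as in (3) has $x\in\dom(n_1n_2)$ and
$\germ{m_2m_1,x}=\germ{n_1n_2,x}$ by \eqref{eq:phase}. Applying $\mu^{-1}$ gives
the formula for $\Phi$.
\end{proof}

\begin{remark}
Renault's reconstruction theorem (\cite[Theorem 5.9]{Ren},
\cite[Theorem 1.2]{Raad}) says that a C*-algebra with a Cartan subalgebra is the
reduced C*-algebra of its Weyl twist. It enters only if one wishes to translate
Theorem~\ref{thm:main} back to algebras, where it gives
\[
 A_j\cong C_r^*(\cG_j;\Sigma_j)\qquad\text{and}\qquad
 A\cong C_r^*(\cG_1\bowtie\cG_2;\Sigma_1\bowtie_\Phi\Sigma_2).
\]
\end{remark}

\end{document}
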